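\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cone}{\mathrm{C}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The unramified principal series of $\GL(3)$]
{A short proof of the decomposition of the unramified principal series of $\GL(3)$}
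\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onn and Singla determined how an unramified principal series of $\GL_3$ over a
non-archimedean local field decomposes under the maximal compact subgroup. We give a short,
self-contained proof, valid in every residue characteristic, which avoids the
Campbell--Nevins enumeration of double cosets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\cO$ be the valuation ring of a non-archimedean local field $F$, let $\p=\pi\cO$ be its
maximal ideal and let $k=\cO/\p$ have $q$ elements. Put $G=\GL_3(\cO)$ and let $B<G$ be the
upper triangular subgroup. By the Iwasawa decomposition, all unramified principal series of
$\GL_3(F)$ have the same restriction to $G$, namely the space $V$ of locally constant
functions on $G/B$. The analogous representation of $\GL_2(\cO)$ was decomposed by
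Casselman~\cite{Cas}. The decomposition of $V$ was begun by Campbell and Nevins~\cite{CN} and
completed by Onn and Singla~\cite{OS}. Recent work on other inducing characters can be found
in~\cite{Dag,Par}. To our knowledge the combination of \cite{CN} and \cite{OS} is the only
existing proof that covers all levels. The argument given here replaces both parts.

\subsection{The unramified principal series of $\GL(3)$}
We keep the notation of~\cite{OS}. Order the cone
$\cone=\{c\in\N_0^3 \mid c_1,c_2\le c_3\le c_1+c_2\}$ coordinatewise by $\preccurlyeq$, and for
$c\in\cone$ consider the group
\[
P_c=\{g\in G \mid g_{21}\in\p^{c_1},\ g_{32}\in\p^{c_2},\ g_{31}\in\p^{c_3}\}.
\]
Let $U_c\subset V$ be the space of functions on $G/P_c$. We realize
$V_c=U_c/\sum_{d\prec c}U_d$ as the orthogonal complement of $\sum_{d\prec c}U_d$ in $U_c$.
Put $\rho=(1,1,1)$ and
\[
\lambda(c)=c_3,\qquad \kappa(c)=c_1+c_2-c_3,\qquad
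\mu(c)=\min\{\kappa(c),\,c_3-c_1,\,c_3-c_2\}.
\]
The interior $\cone^\circ$ is given by $\mu\ge1$ and the boundary $\partial\cone$ by $\mu=0$.

Working in odd residue characteristic, and extending \cite{OPV}, Campbell and Nevins classified
the double cosets $P_c\backslash G/P_d$ and computed $\dim\Hom_G(V_c,V_d)$ as an alternating sum
of their numbers. Three consequences of that computation are used in \cite{OS}: the
equivalences among the $V_c$, their irreducibility on $\partial\cone$, and the fact that for
$c\in\cone^\circ$ the decomposition of $V_c$ can be carried out inside $P_{c-\mu(c)\rho}$. Onn and
Singla then solve the problem inside this group, by embedding into a multiplicity free
representation and computing further intertwining spaces.

\subsection{Description of results and organization of the paper}\label{subsec:results}
Let $c\in\cone^\circ$ and $1\le m\le\mu(c)$. Put
\[
Q=P_{c-m\rho},\qquad R=\cO/\p^m,\qquad I=\pi^{m-1}R,\qquad \delta=\pi^{\kappa(c)-m},
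\]
and fix an additive character $\psi$ of $R$, depending only on $m$, which is non-trivial on $I$.
To $g\in Q$ attach the following elements of $R$:
\[
\alpha_g=\frac{g_{22}}{g_{11}},\quad \beta_g=\frac{g_{33}}{g_{22}},\quad
x_g=\frac{g_{21}}{\pi^{c_1-m}g_{11}},\quad
y_g=\frac{g_{32}}{\pi^{c_2-m}g_{22}},\quad
z_g=\frac{g_{31}}{\pi^{c_3-m}g_{11}}.
\]
The set $\Delta=\{y\in R\mid 1+\delta y\in R^\times\}$ is an abelian group under
$y*y'=y+y'+\delta yy'$. Call a character $\sigma$ of $\Delta$ \emph{primitive} if it is
non-trivial on $\Delta\cap I$, the kernel of reduction modulo $\pi^{m-1}$. Define
\[
H=\{g\in Q\mid \alpha_g^{-1}=\beta_g=1+\delta y_g\},\qquad
\chi_\sigma(g)=\psi(x_g+z_g)\,\sigma(y_g)\quad(g\in H).
\]
We shall see that $H$ is a group and that $\chi_\sigma$ is a linear character. They are the
pullbacks to $Q$ of the group $A\Delta^\delta_m$ and the character $\varphi\sigma$ of \cite{OS}.
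The main theorem is the following.

\begin{thm}[{\cite[Corollary 5.3]{OS}}]\label{thm:main}
Let $c\in\cone^\circ$ and $m=\mu(c)$. For primitive $\sigma$ the representations
$\widetilde L_{c,\sigma}=\Ind_H^G(\chi_\sigma)$ are irreducible and pairwise inequivalent, and
\[
V_c\simeq\bigoplus_{\sigma\ \mathrm{primitive}}\widetilde L_{c,\sigma}.
\]
\end{thm}

The sum is empty when $q=2$ and $\kappa(c)=1$. To describe all of $V$, write $c\sim d$ if either
$c=d$, or $\lambda(c)=\lambda(d)$ and $\kappa(c)=\mu(c)=\kappa(d)=\mu(d)$. Put
$\eta_1=(1+q^{-1})(1-q^{-3})$ and $\eta_2=(1-q^{-2})(1-q^{-3})$.

\begin{thm}[\cite{CN,OS}]\label{thm:all}
Let $c,d\in\cone$ and let $\lambda,\kappa,\mu$ be the invariants of $c$.
\begin{enumerate}
\item[(a)] If $c\in\partial\cone$ then $V_c$ is irreducible.
\item[(b)] If $c\sim d$ then $V_c\simeq V_d$. Otherwise they have no common constituent.
\item[(c)] $V=\bigoplus_{c\in\cone}V_c$. A constituent of $V_c$ has multiplicity
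$\lambda-3\mu+1$ in $V$ if $\kappa=\mu$, and multiplicity one if $\kappa>\mu$.
\item[(d)] For $\lambda\ge2$, a constituent of $V_c$ has dimension $\eta_1q^{2\lambda}$ if
$\kappa=\mu$, and $\eta_2q^{2\lambda+\kappa-\mu}$ if $\kappa>\mu$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:local} we solve the linear
equations defining $V_c$ on $Q/P_c=R^3$ by a Fourier transform in two of the three variables.
The coordinates and the use of Clifford theory come from \cite{OS}; solving the equations
directly removes the embedding and the intertwining computations. In Section~\ref{sec:support}
we show that $P_c$-fixed vectors of $V_c$ vanish outside $Q$, by reading off the entries of one
matrix equation $gX=Yg$. This takes the place of the double coset enumeration. The passage from
intertwining to conjugacy in dual lattices is an idea of Howe \cite{Howe,HM}, which we adapt to
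the spaces $V_c$. Section~\ref{sec:decomposition} joins the two steps and treats the boundary.
In Section~\ref{sec:mult} the same matrix equation gives the multiplicities, and we compute the
dimensions and the representation growth.

\subsection{Notation, conventions and tools}
Groups act on functions by left translation. We write $e_i$ for standard basis vectors,
$e_{ij}$ for matrix units, $u_{ij}(t)=1+te_{ij}$, and $K^\ell$ for the principal congruence
subgroups, with $K^0=G$. Besides Frobenius reciprocity we use two standard facts. If a linear
character $\varphi$ of a normal subgroup has stabilizer $H$, then distinct extensions of
$\varphi$ to $H$ induce inequivalent irreducible representations (Clifford). If linear
characters of two subgroups agree on the intersection, then the induced representations have a
common constituent (Mackey). We also take for granted the classical case $\lambda\le1$,
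which concerns $\GL_3(k)$: the representations $V_{(0,0,0)}$, $V_{(1,0,1)}\simeq V_{(0,1,1)}$ and
$V_\rho$ are irreducible of dimensions $1$, $q^2+q$ and $q^3$ \cite{St}.

The following elementary remarks will be used repeatedly.
\begin{enumerate}
\item[(T1)] By Gaussian elimination, $P_c$ is generated by the diagonal matrices and the
$u_{ij}(t)$ that it contains. For $c\succcurlyeq\rho$ its index in $G$ is
$\eta_0q^{c_1+c_2+c_3}$, where $\eta_0=(1+q^{-1})(1+q^{-1}+q^{-2})$. Note that
$\eta_i=\eta_0(1-q^{-1})^i$.

\item[(T2)] Inversion followed by reflection in the antidiagonal is an automorphism of $G$
carrying $P_{(c_1,c_2,c_3)}$ to $P_{(c_2,c_1,c_3)}$. We refer to it as the \emph{symmetry}.

\item[(T3)] Every constituent of $V_c$ has \emph{level} $\ell=\lambda(c)$: it is trivial on
$K^\ell$ and, if $\ell\ge1$, not on $K^{\ell-1}$. Indeed, these subgroups are normal,
$K^\ell\subset P_c$, and by (T1) the group $K^{\ell-1}P_c$ contains $P_d$, where
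$d_i=\min\{c_i,\ell-1\}$.

\item[(T4)] Let $c\succcurlyeq\rho$ and $d\prec c$. Then $d\preccurlyeq c-e_i\in\cone$ for some
$i$: if $\kappa(c)\ge1$ and $d_i<c_i$ for an $i\le2$ take that $i$, and otherwise take $i=3$.
Hence $f\in U_c$ lies in $V_c$ if and only if it sums to zero on every fibre of
$G/P_c\to G/P_{c-e_i}$, for all $i$ with $c-e_i\in\cone$. If a subgroup $Q$ contains all these
$P_{c-e_i}$, and $U_c(Q)$, $V_c(Q)$ denote the subspaces of functions supported on $Q$, it follows
that $V_c\simeq\Ind_Q^G V_c(Q)$.
\end{enumerate}

\section{On the permutation representation $\C[Q/P_c]$}\label{sec:local}

We use the notation of \S\ref{subsec:results}, with any $1\le m\le\mu(c)$. The space $V_c(Q)$ is
denoted $V_c^m$ in \cite{OS}, and the next result contains \cite[Theorem 5.1]{OS}.

\begin{thm}\label{thm:local}
The representations $L_\sigma=\Ind_H^Q(\chi_\sigma)$ are irreducible and pairwise inequivalent.
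Those with $\sigma$ primitive occur once in $U_c(Q)$, and their sum is $V_c(Q)$.
\end{thm}

\begin{proof}
Since $m\le\mu(c)$, an element of $Q$ is upper triangular modulo $\p^m$ and its $(3,1)$-entry
lies in $\p^{c_1}\cap\p^{c_2}$. Multiplying two such matrices shows that
$g\mapsto(x_g,y_g,z_g)$ identifies $Q/P_c$ with $R^3$, on which $g\in Q$ acts by
\begin{equation}\label{eq:action}
g\cdot(x,y,z)=(x_g+\alpha_gx,\ \ y_g+\beta_gy,\ \ z_g+\delta\alpha_gy_gx+\alpha_g\beta_gz).
\end{equation}
The image of $P_{c-e_i}$ in $R^3$ is $Ie_i$. So (T4) says that a function $f$ on $R^3$ belongs
to $V_c(Q)$ if and only if, for all $x,y,z$,
\begin{equation}\label{eq:new}
\sum_{s\in I}f(x+s,y,z+\delta ys)=\sum_{s\in I}f(x,y+s,z)=\sum_{s\in I}f(x,y,z+s)=0.
\end{equation}

The normal subgroup $A=\{g\mid\alpha_g=\beta_g=1,\ y_g=0\}$ of $Q$ acts through all translations
in $x$ and $z$. Its eigenspaces are
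\[
\cW_{\xi,\zeta}=\{\psi(\xi x+\zeta z)h(y)\mid h:R\to\C\}\qquad(\xi,\zeta\in R),
\]
and $V_c(Q)$ is the sum of its intersections with them. The substitution
$f\mapsto f(g\,\cdot)$ permutes the eigenspaces according to
\begin{equation}\label{eq:dual}
(\xi,\zeta)\mapsto\bigl(\alpha_g(\xi+\delta\zeta y_g),\ \alpha_g\beta_g\zeta\bigr).
\end{equation}
The sum $\sum_{s\in I}\psi(us)$ vanishes exactly when $u$ is a unit. For a non-zero element of
$\cW_{\xi,\zeta}$ the three equations \eqref{eq:new} therefore read:
\begin{enumerate}
\item[(i)] $h(y)=0$ unless $\xi+\delta\zeta y$ is a unit;
\item[(ii)] $h$ sums to zero on every coset of $I$;
\item[(iii)] $\zeta$ is a unit.
\end{enumerate}
By (i) and (iii), every pair $(\xi,\zeta)$ that occurs in $V_c(Q)$ can be moved to $(1,1)$
by~\eqref{eq:dual}. The stabilizer of $(1,1)$ is $H$. Hence $V_c(Q)$ is induced from the
$H$-module $V_c(Q)\cap\cW_{1,1}$.

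For $(\xi,\zeta)=(1,1)$, conditions (i) and (ii) say that $h$ is a function on $\Delta$, extended
by zero, whose sum over each coset of the subgroup $\Delta\cap I$ vanishes. The primitive
characters are a basis of such functions. By \eqref{eq:action}, the substitution by $g\in H$
acts on $\cW_{1,1}$ as
\begin{equation}\label{eq:H}
h(y)\mapsto\psi(x_g+z_g)\,h(y_g*y).
\end{equation}
Thus it multiplies $\phi_\sigma=\psi(x+z)\sigma(y)$ by $\chi_\sigma(g)$. In particular
$\chi_\sigma$ is a character, and $H$ acts on $\C\phi_\sigma$ by $\overline{\chi}_\sigma$. As
$U_c(Q)$ and $V_c(Q)$ are closed under complex conjugation, the bar may be dropped. We obtain
$V_c(Q)\simeq\bigoplus_{\sigma\text{ primitive}}L_\sigma$. The $L_\sigma$ are irreducible and
inequivalent by Clifford's theorem, applied to $A$.

Finally, by \eqref{eq:H} the multiplicity of $L_\sigma$ in $U_c(Q)$ is the dimension of the space
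of $h:R\to\C$ with $h(s*y)=\sigma(s)h(y)$ for all $s\in\Delta$, $y\in R$. If $y\notin\Delta$, then
$s*y=y+s(1+\delta y)=y$ for all $s\in\Delta\cap I$. So for primitive $\sigma$ such an $h$ vanishes
outside $\Delta$, and is a multiple of $\sigma$.
\end{proof}

\section{A support theorem}\label{sec:support}

For $c\in\cone$ with $c\succcurlyeq\rho$ and $\lambda(c)\ge2$, define $c^\flat\in\cone$ by
\[
c^\flat=\begin{cases}
c-\mu(c)\rho,&\text{if }\mu(c)\ge1;\\
c-e_3,&\text{if }\mu(c)=0,\ \kappa(c)=0;\\
c-\rho,&\text{if }\mu(c)=0,\ \kappa(c)=1;\\
c-e_1-e_2,&\text{if }\mu(c)=0,\ \kappa(c)\ge2.
\end{cases}
\]
Only the first line is needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:support}
Every $P_c$-fixed vector of $V_c$ is supported on $P_{c^\flat}$.
\end{thm}

We prepare the proof with two lemmas. For $c\succcurlyeq\rho$ consider the lattices
\[
\fj_c=\begin{bmatrix}\p&\cO&\cO\\ \p^{c_1}&\p&\cO\\ \p^{c_3}&\p^{c_2}&\p\end{bmatrix},
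\qquad
\fj_c^*=\begin{bmatrix}\p^{-1}&\p^{-c_1}&\p^{-c_3}\\ \cO&\p^{-1}&\p^{-c_2}\\
\cO&\cO&\p^{-1}\end{bmatrix}
\]
in $M_3(F)$. We have $1+\fj_c\subset P_c$, and $\fj_c^*=\{X\mid\tr(X\fj_c)\subset\cO\}$ is the
dual of $\fj_c$. Write $X_1,X_2,X_3$ for the entries of a matrix $X$ in positions $(1,2)$,
$(2,3)$, $(1,3)$.

In both lemmas, $c,d\succcurlyeq\rho$ are elements of $\cone$ with $c_3=d_3=\ell\ge2$, the function
$f\in V_c$ is fixed by $P_d$, and $g\in G$ satisfies $f(g)\ne0$. Put
$\Lambda=\fj_c^*\cap g^{-1}\fj_d^*g$.

\begin{lem}\label{lem:duality}
If $b=c-e_i$ lies in $\cone$ and $b\succcurlyeq\rho$, then some $X\in\Lambda$ has
$\val X_i=-c_i$.
\end{lem}

\begin{proof}
Since $b$ and $c$ both lie in $\cone$ and differ in one coordinate, $b_3\ge c_1,c_2$ and
$b_1+b_2\ge c_3$. These inequalities give $\fj_b\fj_b\subset\fj_c$.

If the assertion fails then $\Lambda\subset\fj_b^*$, and by duality
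$\fj_b\subset\fj_c+g^{-1}\fj_dg$. Every coset in $P_b/P_c$ has a representative $1+Z$ with
$Z\in\fj_b$, obtained by rescaling columns. Write $Z=Z'+Z''$ with $Z'\in\fj_c$ and
$Z''\in g^{-1}\fj_dg$. Then
\[
(1+Z)^{-1}(1+Z'')=1-(1+Z)^{-1}Z'\in1+\fj_c\subset P_c,\qquad g(1+Z'')\in P_d\,g.
\]
Hence $f(g(1+Z))=f(g(1+Z''))=f(g)$. So $f$ is a non-zero constant on $gP_b$, contrary to~(T4).
\end{proof}

For $X\in\Lambda$ put $Y=gXg^{-1}\in\fj_d^*$. We record seven entries of the equation $gX=Yg$,
labelled by position. Congruences are modulo $\p^{-1}$.
\begin{align*}
Y_1g_{21}+Y_3g_{31}&\equiv0, \tag{M11}\\
X_1g_{21}&\equiv Y_2g_{32}, \tag{M22}\\
X_3g_{31}+X_2g_{32}&\equiv0, \tag{M33}\\
X_1g_{11}&\equiv Y_1g_{22}+Y_3g_{32}, \tag{M12}\\
X_3g_{21}+X_2g_{22}&\equiv Y_2g_{33}, \tag{M23}\\
Y_2g_{31}&\in\p^{-1}g_{21}+\cO, \tag{M21}\\
X_1g_{31}&\in\p^{-1}g_{32}+\cO. \tag{M32}
\end{align*}

\begin{lem}\label{lem:square}
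Suppose that $\kappa(c)\ge2$. Then $\kappa(d)\ge\kappa(c)$ and $g\in P_\rho$. If
$\kappa(d)=\kappa(c)$, then $\val g_{31}\ge\max\{c_1,d_2\}$, and some $X\in\Lambda$ has
$\val X_i=-c_i$ and $\val Y_i=-d_i$ for $i=1,2$.
\end{lem}

\begin{proof}
As $c_1,c_2\ge\kappa(c)\ge2$, Lemma~\ref{lem:duality} applies with $i=1$ and with $i=2$. One of the
two resulting matrices, or their sum, is an $X\in\Lambda$ with $\val X_1=-c_1$ and
$\val X_2=-c_2$. Modulo $M_3(\p^{-\ell-1})$ we have $X^2\equiv X_1X_2e_{13}$ and
$Y^2\equiv Y_1Y_2e_{13}$, while $\val(X_1X_2)=-\ell-\kappa(c)\le-\ell-2$. Dividing
$gX^2g^{-1}=Y^2$ by $X_1X_2$ gives
\[
ge_{13}g^{-1}\equiv\frac{Y_1Y_2}{X_1X_2}\,e_{13}\pmod{M_3(\p)}.
\]
The scalar must be a unit, so $d_1+d_2\ge c_1+c_2$. Modulo $\p$ the element $g$ preserves the image
and the kernel of $e_{13}$, so $g\in P_\rho$. If $d_1+d_2=c_1+c_2$ then $\val Y_i=-d_i$ for
$i=1,2$, and as $g_{21},g_{32}\in\p$, the bound on $g_{31}$ follows from (M32) and (M21).
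\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $d=c$ above, and abbreviate $\kappa=\kappa(c)$, $\mu=\mu(c)$. We show that $g\in P_{c^\flat}$.

Suppose that $\kappa=\mu$. Then $c_3>c_1,c_2\ge1$, and Lemma~\ref{lem:duality} provides $X$ with
$\val X_3=-c_3$. Conjugation by $g$ preserves the least valuation of the entries, so
$\val Y_3=-c_3$ too. Now (M12), (M23) and (M33) give in turn
\[
\val g_{32}\ge c_3-c_1=c_2-\kappa,\quad \val g_{21}\ge c_3-c_2=c_1-\kappa,\quad
\val g_{31}\ge c_3-\max\{\kappa,1\}.
\]

Suppose that $\kappa>\mu$ and $\kappa\ge2$. Then Lemma~\ref{lem:square}, (M11) and (M33) give
$\val g_{31}\ge\max\{c_1,c_2\}=c_3-\mu$ and
\[
\val g_{21}\ge c_1-\max\{\mu,1\},\qquad \val g_{32}\ge c_2-\max\{\mu,1\}.
\]

In the remaining case $\kappa=1$ and $\mu=0$, so by symmetry $c=(\ell,1,\ell)$. Choose $X$ with
$\val X_1=-\ell$. Then (M22) and (M32) give $g_{21},g_{31}\in\p^{\ell-1}$.
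\end{proof}

\section{A decomposition}\label{sec:decomposition}

\subsection{The interior}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $Q=P_{c^\flat}$. By (T4) and Theorem~\ref{thm:local}, $V_c$ is the direct sum of the
$\widetilde L_{c,\sigma}$ with $\sigma$ primitive. Let $N$ be the number of summands. By
Theorem~\ref{thm:support} the spaces $V_c$ and $V_c(Q)$ have the same $P_c$-fixed vectors, so
\[
N\le\dim\End_G(V_c)\le\dim\Hom_G(U_c,V_c)=\dim\Hom_Q(U_c(Q),V_c(Q))=N.
\]
Thus $\dim\End_G(V_c)=N$, and the summands are irreducible and inequivalent.
\end{proof}

Equality in the second inequality shows in addition that
\begin{equation}\label{eq:once}
\text{every constituent of $V_c$ occurs exactly once in $U_c$.}
\end{equation}

\subsection{The boundary}
The next proposition gives Theorem~\ref{thm:all}(a).

\begin{prop}\label{prop:boundary}
Let $c\in\partial\cone$ and $\ell=\lambda(c)\ge2$. Then $V_c$ is irreducible, satisfies
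\eqref{eq:once}, and has the dimension stated in Theorem~\ref{thm:all}\textup{(d)}. The $V_c$ of
level $\ell$ with $\kappa(c)=0$ are all isomorphic.
\end{prop}

\begin{proof}
First let $c\succcurlyeq\rho$ and put $Q=P_{c^\flat}$. We check that the $P_c$-fixed vectors in
$V_c(Q)$ form a line. Then $\dim\Hom_G(U_c,V_c)=1$ by Theorem~\ref{thm:support}, which gives
irreducibility and~\eqref{eq:once}. The dimension is $[G:Q]\dim V_c(Q)$, and is evaluated by (T1).

(1) Let $\kappa(c)=0$. The cosets $Q/P_c$ are represented by $u_{31}(\pi^{\ell-1}s)$, $s\in k$, and
the diagonal matrices permute the non-zero $s$ transitively. So $V_c(Q)$ has dimension $q-1$, and
its fixed vectors are the multiples of $f_c=q\mathbf 1_{P_c}-\mathbf 1_Q$.

(2) Let $\kappa(c)\ge2$. Then $Q/P_c=Q/P_{c-e_2}\times Q/P_{c-e_1}$, the factors being represented by
$u_{21}(\pi^{c_1-1}s)$ and $u_{32}(\pi^{c_2-1}t)$ with $s,t\in k$. So $V_c(Q)$ consists of the
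functions on $k\times k$ with zero row and column sums, and has dimension $(q-1)^2$. Diagonal
matrices scale $s$ and $t$ independently, so $P_c$ has four orbits, determined by which of $s,t$
vanish. The fixed vectors are the multiples of
$(q\mathbf 1_{s=0}-1)(q\mathbf 1_{t=0}-1)$.

(3) Let $\kappa(c)=1$; by symmetry $c=(\ell,1,\ell)$. After conjugation by
$\diag(\pi^{\ell-1},1,1)$ and reduction modulo $\p$, the group $Q$ acts on the plane
$\{[1:s:t]\}=k^2$ through the full affine group. The stabilizers of the origin and of the line
$t=0$ are $P_{c-e_2}$ and $P_{c-e_1}$, so $Q/P_c$ is the set of incident point-line pairs. Hence
$V_c(Q)$ is the complement of the sum of the functions of the point and the functions of the line;
these two spaces meet in the constants. Its dimension is
$q^2(q+1)-q^2-q(q+1)+1=(q-1)^2(q+1)$. The group $P_c$ acts through the upper triangular subgroup of
$\GL_2(k)$, which has $3$ orbits on points, $4$ on lines and $2+2+3=7$ on incident pairs. The fixed
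vectors thus have dimension $7-3-4+1=1$.

There remain $d=(\ell,0,\ell)$ and $d=(0,\ell,\ell)$. Take any $c$ of level $\ell$ as in (1). On $P_d$
the function $f_c$ is non-negative and not zero, so the irreducible $V_c$ is not orthogonal to
$U_d$, and embeds in it. Every element of $\cone$ below $d$ has smaller level, so by (T3) the image
lies in $V_d$. Since $[G:P_d]=|\mathbb P^2(\cO/\p^\ell)|=(1+q^{-1}+q^{-2})q^{2\ell}$, we have
\[
\dim V_d=(1-q^{-2})[G:P_d]=\eta_1q^{2\ell}=\dim V_c .
\]
Hence $V_d\simeq V_c$, and \eqref{eq:once} for $d$ follows from (T3).
\end{proof}

\section{Multiplicities and Degrees}\label{sec:mult}

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(b)}]
By (T3) and the classical case we may assume that $c_3=d_3=\ell\ge2$.

Suppose that $c\sim d$ and $c\ne d$, and let $m$ be the common value of $\kappa$ and $\mu$.
Proposition~\ref{prop:boundary} covers $m=0$, so let $m\ge1$; then $\delta=1$. By \eqref{eq:action},
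the substitution by $u_{32}(-\pi^{c_2-m})$ takes $\phi_\sigma$ to
$\psi(z)\tau(y)\in\cW_{0,1}$, where $\tau(y)=\sigma(y-1)$ is a character of $R^\times$ extended by
zero. Therefore $(H,\chi_\sigma)$ is conjugate to the stabilizer
$\{g\mid y_g=0,\ \alpha_g\beta_g=1\}$ of $\cW_{0,1}$, equipped with the character
\[
g\mapsto\psi(z_g)\tau(\beta_g)=\psi(\pi^{m-\ell}g_{31}/g_{11})\,\tau(g_{33}/g_{22}).
\]
This formula is the same for $c$ and for $d$. By Mackey's criterion and irreducibility,
$\widetilde L_{c,\sigma}\simeq\widetilde L_{d,\sigma}$ for all primitive $\sigma$. Hence
$V_c\simeq V_d$.

Conversely, suppose that $V_c$ and $V_d$ share a constituent. By Proposition~\ref{prop:boundary} we
may assume that $c,d\succcurlyeq\rho$, and also that $c\ne d$. There is a non-zero $P_d$-fixed
$f\in V_c$, and likewise with $c$ and $d$ exchanged. Let $f(g)\ne0$.

(1) Suppose that $\kappa(c)$ or $\kappa(d)$ is at least $2$. Applied in both directions,
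Lemma~\ref{lem:square} shows that they have a common value $\kappa$. We may assume that $c_1>d_1$,
so $d_2>c_2$. Take $X$ as in that lemma. As $g_{11}$ is a unit, (M12) gives
$\val(Y_3g_{32})=-c_1$, whence $\val g_{32}\le\ell-c_1$. Thus $\val(X_2g_{32})\le-\kappa\le-2$, and
(M33) gives $\val g_{31}\le\ell-\kappa$. Together with the lemma this yields
\[
\max\{c_1,c_2,d_1,d_2\}=\max\{c_1,d_2\}\le\val g_{31}\le\ell-\kappa.
\]
So $\mu(c)=\mu(d)=\kappa$, that is, $c\sim d$.

(2) If $\kappa(c)=\kappa(d)=0$ then $c\sim d$. If one of them, say $\kappa(c)$, is $1$ and the other is
$0$, then $V_d\simeq V_{c-e_1}$. The latter lies in $U_c$ and is orthogonal to $V_c$, which
contradicts~\eqref{eq:once}.

(3) Let $\kappa(c)=\kappa(d)=1$. If $c,d\in\cone^\circ$ then $c\sim d$. Otherwise, by symmetry, we may
assume that $c=(\ell,1,\ell)$ and $d_1<\ell$, and we derive a contradiction. Choose $X$ with
$\val X_1=-\ell$. By (M32) we have $g_{31}\in\p^{\ell-1}$. So $g_{11}$ or $g_{21}$ is a unit, and
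(M12) or (M22) shows that $g_{32}$ is a unit. This holds at every point of the support of $f$.

Choose $h\in gP_{c-e_2}$ with last row $(g_{31},0,1)$; then $f(h)=0$. The other $q$ cosets of $P_c$ in
$gP_{c-e_2}$ are represented by $hu_{23}(t)w$, where $t$ runs through $\cO$ modulo $\p$ and $w$ is
the matrix of the transposition $(2\,3)$. The vector $he_2$ has last coordinate zero, and
$e_3^{\mathsf T}h^{-1}\equiv e_3^{\mathsf T}$ modulo $\p^{\ell-1}$. Hence
\[
hu_{23}(t)h^{-1}=1+t\,(he_2)(e_3^{\mathsf T}h^{-1})
\]
has last row $(0,0,1)$ and $(2,1)$-entry in $\p^{\ell-1}$, so it belongs to $P_d$. Therefore $f$ takes
the value $f(g)\neq0$ on all these $q$ cosets, contrary to (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(c)}]
By induction $U_c=\sum_{d\preccurlyeq c}V_d$, so the $V_c$ span $V$. By (b) it suffices to show that the
sum is direct within one class of $\sim$, whose elements are distinguished by their first
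coordinate. Suppose that $c_1\ge1$ and that $f\in V_c$ lies in $\sum_{d_1<c_1}V_d$. Then $f$ is right
invariant under $P_c$ and under $u_{21}(\p^{c_1-1})$. By (T1) and the relation
$[u_{32}(s),u_{21}(t)]=u_{31}(st)$, it is right invariant under $P_b$, where $b=c-e_1$ if
$\kappa(c)\ge1$ and $b=c-e_1-e_3$ if $\kappa(c)=0$. Hence $f\in U_b\cap V_c=0$, and the sum is direct.

Each $V_c$ is multiplicity free, so the multiplicity in $V$ of a constituent is the size of the class
of $c$. The map
\begin{equation}\label{eq:coordinates}
c\mapsto(\kappa(c),\ c_3-c_1,\ c_3-c_2)
\end{equation}
is a bijection $\cone\to\N_0^3$ under which $\lambda$ becomes the sum of the coordinates and $\mu$
their minimum. A class with $\kappa=\mu$ thus corresponds to the pairs of integers $\ge\mu$ with sum
$\lambda-\mu$, and there are $\lambda-3\mu+1$ of these. The other classes are singletons.
\end{proof}

\subsection{Dimensions}

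\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(d)}]
The boundary was treated in Proposition~\ref{prop:boundary}. For $c\in\cone^\circ$ and $m=\mu$ we have
$[G:Q]=\eta_0q^{2\lambda+\kappa-3\mu}$ and
\[
[Q:H]=\frac{[Q:A]}{[H:A]}=\frac{|R^\times|^2|R|}{|\Delta|}=
\begin{cases}(1-q^{-1})q^{2\mu},&\text{if }\kappa=\mu;\\
(1-q^{-1})^2q^{2\mu},&\text{if }\kappa>\mu,\end{cases}
\]
because $|\Delta|$ equals $|R^\times|$ in the first case and $|R|$ in the second. The product of the two
indices is $\dim\widetilde L_{c,\sigma}$.
\end{proof}

\subsection{Uniform representation growth}
Let $\zeta_{G,V}(s)=\sum_W(\dim W)^{-s}$, where $W$ runs through the irreducible constituents of $V$,
counted with multiplicity. Define polynomials $f_n,g_n$ over $\mathbb Z$ by
\[
\sum_{n\ge0}f_n(q)t^n=\frac{(1+t^2+t^4)^2}{1-qt^6},\qquad
\sum_{n\ge0}g_n(q)t^n=\frac{t^3(1+t^2)(1+t^3)}{(1-t^2)(1-qt^6)}.
\]

\begin{cor}
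We have
\[
\zeta_{G,V}(s)=1+2(q^2+q)^{-s}+q^{-3s}+\sum_{n\ge4}f_n(q)(\eta_1q^n)^{-s}
+\sum_{n\ge5}g_n(q)(\eta_2q^n)^{-s}.
\]
\end{cor}

\begin{proof}
Write the triple \eqref{eq:coordinates} as $(m+j,m+a,m+b)$ with $\min\{j,a,b\}=0$. Then
$n=2\lambda+\kappa-\mu$ equals $6m+3j+2a+2b$. The number $N_m$ of constituents of $V_c$ is $1$ for
$m=0$. For $m\ge1$ it is the order of $\Delta$ minus the order of its reduction modulo $\pi^{m-1}$.
So $\sum_mN_mu^m$ equals $(1-u)^2/(1-qu)$ if $j=0$, and $(1-u)/(1-qu)$ if $j\ge1$. Summing $N_mt^n$
over these two parts of $\cone$ gives
\[
\frac{(1-t^6)^2}{1-qt^6}\cdot\frac1{(1-t^2)^2}
\qquad\text{and}\qquad
\frac{1-t^6}{1-qt^6}\cdot\frac{t^3}{1-t^3}\cdot\frac{1+t^2}{1-t^2},
\]
which are the two series above. The terms with $n\le3$ are exactly those with $\lambda\le1$, and
$g_4=0$. Now apply Theorem~\ref{thm:all}.
\end{proof}

\begin{remark*}
The $f_n$ agree with those of \cite[Theorem 6.5]{OS}. The $g_n$ differ from the ones in the arXiv
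text of that theorem, which gives $g_5=2q+2$. The correct value is $g_5=2$, contributed by
$V_{(2,1,2)}$ and $V_{(1,2,2)}$. This concerns only the final count in \cite{OS}, not the
decomposition.
\end{remark*}

\end{document}
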